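\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\renewcommand{\SS}{\mathcal S}
\newcommand{\Aff}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Projections of unrectifiable sets in Banach spaces]{Projections of a purely unrectifiable set in a Banach space can all have positive measure but cannot all have interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k$ and in every infinite dimensional separable Banach space, we construct a compact Ahlfors regular purely $k$-unrectifiable set whose image under every linear map onto $\R^k$, and under every sufficiently smooth submersion, has positive measure. We then prove that positive measure cannot be improved to nonempty interior: in any Banach space, the typical projection of a bounded purely $k$-unrectifiable set of finite $\HH^k$-measure has empty interior.
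\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a real Banach space and let $\HH^k$ be the $k$-dimensional Hausdorff measure on $X$. A set $E\subset X$ is \emph{$k$-rectifiable} if $\HH^k$-almost all of it lies in countably many Lipschitz images of subsets of $\R^k$, and \emph{purely $k$-unrectifiable} if all its $k$-rectifiable subsets are $\HH^k$-null. It is \emph{Ahlfors $k$-regular} if $\HH^k(E\cap B(x,r))$ is comparable to $r^k$, uniformly in $x\in E$ and $0<r\le\diam E$. By a \emph{projection} we mean a bounded linear map of $X$ onto $\R^k$, or the image of a set under such a map.

When $X=\R^n$, the Besicovitch-Federer theorem \cite{federer,mattila} says that almost every projection of a purely $k$-unrectifiable Borel set of finite $\HH^k$-measure is Lebesgue null. In infinite dimensions this is no longer so. De Pauw \cite{depauw} found a counterexample with $k=1$ in $\ell_2$, in which the exceptional projections form a set that is not Aronszajn null. Bate, Cs\"ornyei and Wilson \cite{bcw} then constructed, in each infinite dimensional separable Banach space, a purely $1$-unrectifiable set of finite length \emph{all} of whose projections have positive measure. Later Bate \cite{bate} obtained a substitute for the projection theorem, in which linear maps are replaced by typical $1$-Lipschitz maps.

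Our first result extends the theorem of \cite{bcw} to every dimension $k$, to compact regular sets, to every portion of the set, and to nonlinear maps. Given a modulus of continuity $\omega$, we say that $F$ is \emph{of class $C^{1,\omega}$} if it is Fr\'echet differentiable and $\|DF(x)-DF(y)\|\le C\omega(\|x-y\|)$ for some $C$.

\begin{theorem}\label{thm1}
Let $X$ be an infinite dimensional separable Banach space, $k\ge1$, and $\omega$ a modulus of continuity. There is a compact Ahlfors $k$-regular set $E\subset X$ which is purely $1$-unrectifiable, hence purely $k$-unrectifiable, and has the following property. If $U$ is open, $F\colon U\to\R^k$ is of class $C^{1,\omega}$, and $DF(p)$ is onto for some $p\in E\cap U$, then $F(E\cap U)$ has positive Lebesgue measure.

In particular, every projection of every nonempty relatively open subset of $E$ has positive measure.
\end{theorem}

One would like to go on and find a purely unrectifiable set whose projections all contain a cube, as those of a $k$-dimensional ball in general position do. Our main result is that no such set exists, whatever the space and the dimension. Thus a topological form of the Besicovitch-Federer theorem, for linear maps, holds in every Banach space.

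\begin{theorem}\label{thm2}
Let $X$ be a Banach space and let $E\subset X$ be a bounded, purely $k$-unrectifiable Borel set with $\HH^k(E)<\infty$. Then for a residual set of operators $T\colon X\to\R^k$, the complement of $T(E)$ has positive measure in every open cube. In particular, $T(E)$ has empty interior.
\end{theorem}

Residual refers to the operator norm. The typical projection of the set in Theorem \ref{thm1} is therefore a nowhere dense compact set of positive measure. We do not know whether boundedness can be dropped in Theorem \ref{thm2}, or whether $C^{1,\omega}$ can be replaced by $C^1$ in Theorem \ref{thm1}.

The proof of Theorem \ref{thm1} builds on the idea of \cite{bcw}. We cut a cube into pieces and displace them along the terms of a series that converges unconditionally but not absolutely. A curve has to pay for the norms of the displacements, whereas a projection sees only a summable sequence. We prove unrectifiability by counting pieces, and we find large subsets on which the projection is bi-Lipschitz. This needs neither a basic sequence nor tangents.

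Theorem \ref{thm2} requires a different method. By Theorem \ref{thm1}, the points missed by a projection cannot be found by making its measure vanish, so we have to construct hyperplanes that miss the set. The hyperplanes that meet a small ball form a \emph{plank}, and the plank theorems of Bang \cite{bang} and Ball \cite{ball} find uncovered points with no loss in the dimension. For a graph over an interval the total width of the planks is exactly critical, and these theorems give nothing as they stand. However, Ball's proof contains an $\ell_2$ estimate, and we show that it has room to spare in proportion to the mean oscillation of the graph. So if a graph, together with a small additional set, meets almost every nearly vertical hyperplane, then its oscillation decays from one scale to the next. A stopping time argument in the manner of David and Semmes \cite{ds} then produces a large Lipschitz piece, with absolute constants (Proposition \ref{p:graph}). The closest result of this kind that we know is planar: Chang, D\k{a}browski, Orponen and Villa \cite{cdov} find a large Lipschitz piece in sets of nearly maximal Favard length. In Section \ref{s:length} we pass from graphs to all sets of finite length. Finally we reach $k>1$ by slicing, as White \cite{white} did in Euclidean space.

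\bigskip
Throughout, $|S|$ is the Lebesgue measure of a set $S$, and $\R^k$ carries the maximum norm. The letters $C,c$ denote positive constants that may change from line to line. We use the classical projection theorem, and Eilenberg's inequality \cite[2.10.25]{federer}: if $E$ has finite $\HH^k$-measure and $T\colon X\to\R^m$ is Lipschitz, $m\le k$, then almost every fibre of $T$ meets $E$ in a set of finite $\HH^{k-m}$-measure.

\section{Construction of the set $K$}\label{s:K}

In Sections \ref{s:K}--\ref{s:proj}, $X$, $k$ and $\omega$ are as in Theorem \ref{thm1}. We construct one building block $K$ of the set $E$.

Call a linear map $L\colon\R^k\to X$ a \emph{frame} if $\|L\|\le k$ and there is an operator $\Pi\colon X\to\R^k$ with $\|\Pi\|\le1$ and $\Pi L=\id$. By Auerbach's lemma, every $k$-dimensional subspace is the range of a frame. Fix $L$ and $\Pi$. By the Dvoretzky-Rogers theorem \cite{dr}, the infinite dimensional space $\ker\Pi$ contains an unconditionally convergent series $\sum x_n$ with $\|x_n\|=1/n$. Consequently
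\begin{equation}\label{e:uc}
\sum_n|Tx_n|\le C\|T\|\qquad\text{for every operator }T\colon X\to\R^k.
\end{equation}
Put $\ell_0=1$ and choose powers of two $\ell_n$, $n\geq 1$, with
\[\ell_n\le2^{-k-n-2}\ell_{n-1},\qquad\omega((k+1)\ell_n)\le2^{-n}.\]
Let $\QQ_n$ be the family of half-open dyadic cubes of side $\ell_n$ in $[0,1)^k$. We colour these cubes by
\[c_n(t)=\sum_{i=1}^k2^{-i}\big(\lfloor t_i/\ell_n\rfloor\bmod2\big),\]
and define
\[f(t)=Lt+\sum_{n=1}^\infty\ell_nc_n(t)x_n,\qquad t\in[0,1)^k.\]
For a dyadic cube $Q$ let $K_Q$ be the closure of $f(Q)$, and let $K=K_L$ be the closure of $f([0,1)^k)$. Note that $0\in K$ and $\Pi f(t)=t$.

\begin{lemma}\label{l:regular}
For every dyadic cube $Q$ of side $\ell$ we have $\diam K_Q\le(k+1)\ell$. The set $K$ is compact, and the image $\mu$ of Lebesgue measure under $f$ satisfies
\[cr^k\le\mu(B(x,r))\le(2r)^k\qquad(x\in K,\ 0<r\le1),\]
where $c$ depends only on $k$. The upper bound holds for all balls.
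\end{lemma}

\begin{proof}
If $\ell_n\ge\ell$ then $c_n$ is constant on $Q$, and the remaining $\ell_n$ add up to at most $\ell$. This bounds the diameter, and compactness and the lower bound follow. The upper bound holds because $\Pi f(t)=t$ and $\|\Pi\|\le1$.
\end{proof}

\begin{lemma}\label{l:sep}
The sets $K_Q$, $Q\in\QQ_n$, are at distance at least $d_n:=\ell_n/(2^{k+1}(k+1)n)$ from each other.
\end{lemma}

\begin{proof}
Since $d_n$ decreases, we may assume that $t,t'$ lie in different cubes of $\QQ_n$ but in the same cube of $\QQ_{n-1}$. If $c_n(t)=c_n(t')$, then $\|f(t)-f(t')\|\ge|t-t'|\ge\ell_n$. Otherwise
\[\|(\id-L\Pi)(f(t)-f(t'))\|\ge\frac{2^{-k}\ell_n}{n}-\sum_{m>n}\ell_m\ge\frac{2^{-k-1}\ell_n}{n},\]
and $\|\id-L\Pi\|\le k+1$.
\end{proof}

\section{Rectifiability of the set $K$}

\begin{proposition}\label{p:unrect}
The set $K$ is purely $1$-unrectifiable.
\end{proposition}

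\begin{proof}
Let $\Gamma$ be a curve of finite length, and let $m_n$ be the number of sets $K_Q$, $Q\in\QQ_n$, that meet $\Gamma$. Fix $N$, choose a point of $\Gamma$ in each of these sets for $n=N$, and order the points along $\Gamma$. For each $n\le N$, at least $m_n-1$ consecutive pairs lie in different sets of generation $n$. By Lemma \ref{l:sep}, the length of $\Gamma$ is at least
\[\sum_{n=1}^N(d_n-d_{n+1})(m_n-1)\ge\frac12\sum_{n=1}^Nd_n(m_n-1).\]
Hence $\sum m_n\ell_n/n<\infty$, and so $\liminf m_n\ell_n=0$. By Lemma \ref{l:regular}, $\HH^1(K\cap\Gamma)=0$. This suffices, as Lipschitz maps from subsets of $\R$ to $X$ extend to $\R$.
\end{proof}

By Kirchheim's theorem \cite{kirchheim}, a $k$-rectifiable set of positive measure contains a bi-Lipschitz image of a subset of $\R^k$ of positive measure. Fubini's theorem therefore shows that purely $1$-unrectifiable Borel sets are purely $k$-unrectifiable.

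\section{Projections of the set $K$}\label{s:proj}

\begin{proposition}\label{p:positive}
Let $F$ be an $\R^k$-valued map of class $C^{1,\omega}$ on a convex open set containing $K$, and suppose that $\|DF(x)L-\id\|\le1/2$ on this set. Then $|F(K)|>0$.
\end{proposition}

\begin{proof}
For $t\in Q\in\QQ_{n-1}$, let $a_n(t)$ be the supremum of $|DF(x)x_n|$ over the convex hull of $K_Q$. Then
\[a_n(t)\le|DF(f(t))x_n|+C\omega((k+1)\ell_{n-1}).\]
Since $DF$ is bounded on the convex hull of $K$, \eqref{e:uc} shows that $\sum a_n(t)$ is bounded uniformly in $t$. For $t,t'\in Q$, integrating $DF$ along the segment from $f(t')$ to $f(t)$ gives
\begin{equation}\label{e:lower}
|F(f(t))-F(f(t'))|\ge\tfrac12|t-t'|-\ell_nb_n(t),\qquad b_n(t):=a_n(t)+C2^{-n}.
\end{equation}

Let $B_n$ be the set of $t$ within distance $4\ell_nb_n(t)$ of the boundary of their own cube in $\QQ_n$. As $b_n$ is constant on these cubes, $|B_n|\le8k\int b_n$, and so $\sum|B_n|<\infty$. Hence for some $n_0$, a cube of $\QQ_{n_0}$ contains a set $S$ of positive measure that misses $B_n$ for all $n>n_0$.

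Take distinct $t,t'\in S$, and let $n>n_0$ be the first generation that separates them. Then $|t-t'|\ge4\ell_nb_n(t)$, so the left side of \eqref{e:lower} is at least $|t-t'|/4$. Therefore $|F(K)|\ge4^{-k}|S|$.
\end{proof}

\section{Construction of hyperplanes that miss a set}\label{s:planks}

We now turn to Theorem \ref{thm2}. The next lemma is a weighted form of \cite[Theorem 8]{ball}. We need to keep track of the signs, so we repeat the proof, which is due to Ball and Bang.

\begin{lemma}\label{l:ball}
Let $B$ be a real $n\times n$ matrix with positive diagonal. There are vectors $z(\sigma)\in\R^n$, $\sigma\in\{\pm1\}^n$, with $\sum_jz_j(\sigma)^2\le\sum_jB_{jj}^{-2}$, such that for every $m\in\R^n$ some $\sigma$ satisfies
\[\sigma_i\big(m_i+(Bz(\sigma))_i\big)\ge1\qquad\text{for all }i.\]
\end{lemma}

\begin{proof}
Put $h_i=B_{ii}^{-2}$ and let $\|\cdot\|_*$ be the nuclear norm. Since $\|\Theta B\|_*\ge\sum\theta_iB_{ii}$, the function $\|\Theta B\|_*-\sum h_i\log\theta_i$ attains a minimum over positive diagonal matrices $\Theta=\operatorname{diag}(\theta_i)$. At the minimum write $\Theta B=HU$, with $H$ positive semidefinite and $U$ orthogonal. For $D=\operatorname{diag}(d_i)$, the Cauchy-Schwarz inequality applied to $(DH^{1/2})H^{1/2}$ gives
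\begin{equation}\label{e:cs}
\|D\Theta B\|_*=\|DH\|_*\le\tfrac12\sum(d_i^2+1)H_{ii}.
\end{equation}
By minimality, $\frac12\sum(d_i^2-1)H_{ii}\ge\sum h_i\log d_i$ for all $d_i>0$. Differentiating at $d_i=1$, we get $H_{ii}=h_i$. Now use \eqref{e:cs} with $d_i=\theta_iB_{ii}/h_i$, and bound its left side from below by the trace. This gives $\sum\theta_i^2/h_i^2\le\sum h_i$.

Let $s_i=\sigma_i\theta_i/h_i$ and $z(\sigma)=U^Ts$. These vectors have the required norm, and $\Theta Bz(\sigma)=Hs$. Given $m$, choose $\sigma$ to maximize $s^THs+2\sum\theta_im_is_i$. Changing the $i$th sign does not increase this quantity, so $\sigma_i(\theta_im_i+(Hs)_i)\ge H_{ii}|s_i|=\theta_i$.
\end{proof}

In this section and the next, $Y$ is a finite dimensional normed space and $\R\times Y$ has the norm $|t|+|v|$. Let $\Aff$ be the space of affine functions $g\colon Y\to\R$, with Lebesgue measure, and let
\[H_g=\{(t,v):t=g(v)\}.\]
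We write $\SS$ for the one dimensional spherical measure on $\R\times Y$, defined by covers by open balls, where a ball of radius $w$ costs $2w$. A finite Borel measure $\mu$ \emph{dominates} a set $Z$ if $\SS(Z\cap S)\le\mu(S)$ for every Borel set $S$.

\begin{lemma}\label{l:miss}
Let $\mu$ dominate $Z$, and let $S$ be a Borel set. To each $q=(t,v)\in S$ assign, in a Borel way, a number $\alpha(q)>0$ and a function $g_q\in\Aff$ with $g_q(v)=1$. Suppose that
\[W=\int_S\alpha\,d\mu\qquad\text{and}\qquad V(\xi)=\int_S\frac{\xi(g_q)^2}{\alpha(q)}\,d\mu(q)\quad(\xi\in\Aff^*)\]
are finite, and that $\Lip g<1$ for all $g$ in the compact set
\[\EE=\{g\in\Aff:4\xi(g)^2\le WV(\xi)\text{ for all }\xi\in\Aff^*\}.\]
Then every neighbourhood of $\EE$ contains a set of $g$ of positive measure for which $H_g\cap Z\cap S=\emptyset$.
\end{lemma}

\begin{proof}
We may assume that the neighbourhood $\mathcal N$ is open and bounded, and that $\Lip g<1$ on it. Let $\eps>0$. Split $S$ into countably many bounded Borel sets on which $\alpha(q)$, $1/\alpha(q)$ and $g_q$ are as close to constant as we please. Cover the part of $Z$ in each of them, almost optimally, by very small open balls. If such a ball has centre $(t_j,v_j)$ and radius $w_j$, pick in it a point $q$ of the set being covered, and put $\alpha_j=\alpha(q)$ and $g_j=g_q/g_q(v_j)$. In this way we cover $Z\cap S$ by a sequence of balls with $g_j(v_j)=1$ and
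\[2\sum_j\alpha_jw_j\le W+\eps,\qquad2\sum_j\frac{w_j\xi(g_j)^2}{\alpha_j}\le V(\xi)+\eps\|\xi\|^2\quad(\xi\in\Aff^*).\]

Apply Lemma \ref{l:ball} to the matrix $B_{ij}=g_j(v_i)(w_j/\alpha_j)^{1/2}/w_i$, $i,j\le n$, for which $B_{jj}^{-2}=\alpha_jw_j$. Put $G_\sigma=\sum_jz_j(\sigma)(w_j/\alpha_j)^{1/2}g_j$. By the Cauchy-Schwarz inequality,
\[4\xi(G_\sigma)^2\le(W+\eps)(V(\xi)+\eps\|\xi\|^2).\]
So if $\eps$ is small, there is a ball $\mathcal B\subset\Aff$ about $0$, independent of $n$, with $\mathcal B+G_\sigma\subset\mathcal N$ for all $\sigma$.

For $b\in\mathcal B$, use the lemma with $m_i=(b(v_i)-t_i)/w_i$. It gives a $\sigma$ (take the first one in some fixed order) for which $g=b+G_\sigma$ satisfies
\[\sigma_i(g(v_i)-t_i)\ge w_i\qquad(i\le n).\]
As $\Lip g<1$, the hyperplane $H_g$ misses the first $n$ balls. Moreover $g$ determines $\sigma$, and hence $b$. Thus $b\mapsto g$ is an injective piecewise translation. The set of $g\in\mathcal N$ for which $H_g$ misses the first $n$ balls therefore has measure at least $|\mathcal B|$. These sets decrease, and we let $n\to\infty$.
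\end{proof}

\section{Rectifiability of graphs}\label{s:graphs}

Let $\ph\colon[-5,5]\to Y$ be a Borel function, and let $\lambda$ be the image of Lebesgue measure under $t\mapsto(t,\ph(t))$. Let $\gamma$ be a finite Borel measure on $\R\times Y$. In this section we assume that
\begin{equation}\label{e:block}
\begin{gathered}
\mu:=\lambda+\gamma\text{ dominates a set $Z$ which meets $H_g$}\\
\text{for almost every $g$ with $\Lip g<1$ and $|g(0)|<4$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{p:graph}
There are absolute constants $0<\delta<1/4$ and $C_0$ with the following property. Suppose that \eqref{e:block} holds, $0<\eps\le\delta^2$, and
\[|\ph|\le\eps,\qquad\gamma(\{|v|\le3\})\le\eps,\qquad\gamma(\{|v|>3\})\le\delta/2.\]
Then $\ph$ is $\frac1{10}$-Lipschitz on $[-\frac12,\frac12]$ outside a set of measure at most $C_0\eps$.
\end{proposition}

It is essential that the constants do not depend on $Y$. For an interval $I\subset[-\frac12,\frac12]$ with centre $x$ and length $r$, and for $p\in Y$, define the cone
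\[\mathcal C(I,p)=\{(t,v):|v-p|>r,\ |t-x|\le3|v-p|\}\]
and the scale invariant quantities
\begin{align*}
e(I,p)&=\frac1r\int_{|t-x|\le3r}\min\Big(1,\frac{|\ph(t)-p|}r\Big)\,dt,\\
\beta(I,p)&=\frac1r\,\gamma(\{|t-x|\le3r,\ |v-p|\le r\}),\\
P(I,p)&=\int_{\mathcal C(I,p)}\frac{d\mu}{|v-p|}.
\end{align*}
We fix $\tau=1/2000$ and take $\delta\le\tau$. The point of the next lemma is that the error is quadratic in the bound for $P$.

\begin{lemma}\label{l:decay}
Suppose that $|p|\le3/2$, $P(I,p)\le\delta$ and $\beta(I,p)\le\delta^2$. Then there is a $p'$ with $|p'-p|\le|I|$ such that, for every interval $I'\subset I$ of length $|I|/8$,
\[e(I',p')\le\tfrac12e(I,p)+64\tau^{-3}\delta^2.\]
\end{lemma}

\begin{proof}
After translating and dilating, we may assume that $x=0$, $r=1$ and $p=0$. Then $Z$ meets $H_g$ for almost every $g$ with $\Lip g<1$ and $|g(0)|\le2$. Write $e=e(I,p)$ and
\[e_2=\int_{|t|\le3,\,|v|\le1}|v|^2\,d\mu\le e+\delta^2.\]
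By Fubini's theorem there is a $\rho\in[1,2]$ for which
\[\mu(\{|v|\le1,\ \rho<|t|\le\rho+11\tau^2|v|^2\})\le11\tau^2e_2.\]
Put $S_0=\{|v|\le1,\ |t|\le\rho+11\tau^2|v|^2\}$ and $M=\mu(S_0)$. If $m_1$ is the measure of the set of $t\in[-\rho,\rho]$ with $|\ph(t)|>1$, then
\begin{equation}\label{e:M}
M\le2\rho-m_1+\delta^2+11\tau^2e_2\le5.
\end{equation}
We apply Lemma \ref{l:miss} to $S=S_0\cup\mathcal C(I,p)$, with the following choices.

Let $p'$ be the mean of $v$ over $S_0$ with respect to $\mu$. For $q=(t,v)\in S_0$, choose in a Borel way a unit functional $y_q$ with $y_q(v-p')=|v-p'|$, and let $\bar y$ be the mean of $y_q$ over $S_0$. (If $M=0$, take both means to be zero.) Set
\[\alpha(q)=1,\qquad g_q(w)=1+\tau(y_q-\bar y)(w-v).\]
Since $y_q-\bar y$ and $v-p'$ both have mean zero, for \emph{every} $w\in Y$
\begin{equation}\label{e:gain}
\int_{S_0}(y_q-\bar y)(w-v)\,d\mu=-m,\qquad\text{where }m:=\int_{S_0}|v-p'|\,d\mu.
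\end{equation}
For $q=(t,v)\in\mathcal C(I,p)$, choose a unit functional $y_q$ with $y_q(v)=|v|$, and set
\[\alpha(q)=\frac{\delta}{\tau^2|v|},\qquad g_q(w)=\frac{y_q(w)}{|v|}.\]

Then $W\le M+\delta^2/\tau^2\le6$. If $\xi(g)=g(w)-g(0)$ with $|w|=1$, then $V(\xi)\le4\tau^2M+\tau^2\le21\tau^2$. So $\Lip g\le6\tau$ on $\EE$. If $\xi(g)=g(w)$, then expanding the square and using \eqref{e:gain},
\[V(\xi)\le M-2\tau m+8\tau^2(e_2+M|w|^2)+\tau^2|w|^2.\]
Hence every $g\in\EE$ satisfies $|g(w)|\le(W+V(\xi))/4\le\rho_0+11\tau^2|w|^2$, where
\[\rho_0=\frac M2-\frac{\tau m}2+2\tau^2e_2+\frac{\delta^2}{4\tau^2}.\]

Suppose that $\rho_0<\rho$. Then all $g$ near $\EE$ satisfy $\Lip g<1$ and $|g(w)|\le\rho+11\tau^2|w|^2$ for $|w|\le1$. In particular $|g(0)|\le2$, so $|g(w)|\le3|w|$ for $|w|>1$. Thus $H_g\subset S$. By Lemma \ref{l:miss}, $H_g$ misses $Z$ for a set of such $g$ of positive measure, which is a contradiction.

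Therefore $\rho\le\rho_0$. Together with \eqref{e:M} this gives $\tau m+m_1\le15\tau^2e+\delta^2/\tau^2$, and so
\[\int_{-1}^1\min(1,|\ph(t)-p'|)\,dt\le m+m_1\le15\tau e+\tau^{-3}\delta^2.\]
Finally, $e(I',p')$ is at most $64$ times the left side, and $64\cdot15\tau<1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:graph}]
All constants $C$ in this proof are absolute. Put $\kappa=128\tau^{-3}\delta^2$. We take $\delta$ so small that $\kappa$ and $\kappa/\delta$ are as small as we need.

We construct a tree of half-open intervals $I$, with centres $x_I$ and attached points $p_I\in Y$. The root is $I_0=[-\frac12,\frac12)$, with $p_{I_0}=0$. An interval $I$ of the tree is \emph{stopped} if $P(I,p_I)>\delta$ or $\beta(I,p_I)>\delta^2$. Otherwise we divide it into eight equal children, and attach to them the point $p'$ of Lemma \ref{l:decay}. By induction, all intervals of the tree, including the stopped ones, satisfy $|p_I|\le8/7$ and $e(I,p_I)\le\kappa$. In particular,
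\begin{equation}\label{e:lost}
|\{t\in I:|\ph(t)-p_I|\ge|I|/2\}|\le2\kappa|I|.
\end{equation}

If $I'$ is a child of $I$, or is adjacent to $I$ and has the same length, then comparing the two integrals defining $e$ on $I'$ gives $|p_I-p_{I'}|\le16\kappa|I|$. Any two intervals $I,I'$ of the tree have equal or adjacent ancestors of the same length, at most $8\max(|x_I-x_{I'}|,|I|,|I'|)$. Summing two geometric series,
\begin{equation}\label{e:plip}
|p_I-p_{I'}|\le C\kappa\,(|x_I-x_{I'}|+|I|+|I'|).
\end{equation}
Let $\Omega$ be the union of the stopped intervals. If $t\in I_0\setminus\Omega$ is a Lebesgue point of $\ph$, then $p_I\to\ph(t)$ as $I$ shrinks to $t$, by \eqref{e:lost}. So \eqref{e:plip} shows that $\ph$ is $\frac1{10}$-Lipschitz on the set of these points. It remains to prove that $|\Omega|\le C_0\eps$.

Call a stopped interval $I$ \emph{isolated} if there is no strictly longer stopped interval $I'$ with $\dist(I,I')\le3|I'|$. From any stopped interval, a chain of such longer intervals leads to an isolated one, $I^*$. The lengths in the chain grow by factors of at least $8$, so the first interval lies in the concentric dilate $11I^*$. Hence
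\begin{equation}\label{e:iso}
|\Omega|\le11\sum_{I\text{ isolated}}|I|.
\end{equation}
By the weak type maximal inequality, the stopped intervals with $\beta>\delta^2$ have total length at most $C\eps/\delta^2$. Let $\mathcal F$ be the family of isolated intervals with $P>\delta$, and write $\mathcal C_I=\mathcal C(I,p_I)$. The part of $\gamma$ on $\{|v|>3\}$ contributes at most $\delta/2$ to $P$. So, if $\mu'$ is the sum of $\lambda$ and the remaining part of $\gamma$,
\begin{equation}\label{e:sum}
\frac\delta2\sum_{I\in\mathcal F}|I|\le\int\sum_{I\in\mathcal F:\,(t,v)\in\mathcal C_I}\frac{|I|}{|v-p_I|}\,d\mu'(t,v).
\end{equation}

The integrand is bounded by $C$. Indeed, suppose that $(t,v)\in\mathcal C_I\cap\mathcal C_{I'}$ and $d=|v-p_I|\le d'=|v-p_{I'}|$. Then $|x_I-x_{I'}|\le6d'$ and $|I|,|I'|\le d'$, so \eqref{e:plip} gives $d\ge d'/2$. Thus the denominators in the sum are all comparable to a single number $d$, and the intervals are disjoint and lie within $Cd$ of $t$.

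Next we bound the measure of the set of $t$ such that $(t,\ph(t))\in\mathcal C_I$ for some $I\in\mathcal F$. For such $t$ and $I$ put $d=|\ph(t)-p_I|$, so that $|I|<d$ and $|t-x_I|\le3d$. There are three cases.

If $t\notin I_0$, note that $|p_I|\le\eps+|I|/2$ by \eqref{e:lost}. So $d\le2\eps+d/2$, and $t$ is within $12\eps$ of $I_0$.

If $t\in I_0\setminus\Omega$ is a Lebesgue point, then \eqref{e:plip} gives $d\le4C\kappa d$, which is impossible.

If $t$ lies in a stopped interval $I'$, then $|I'|\le d$, because $I$ is isolated. Now \eqref{e:plip} gives $|\ph(t)-p_{I'}|\ge d/2\ge|I'|/2$. By \eqref{e:lost}, these $t$ form a set of measure at most $2\kappa|\Omega|$.

The right side of \eqref{e:sum} is therefore at most $C(\kappa|\Omega|+\eps)$. By \eqref{e:iso},
\[|\Omega|\le C\eps/\delta^2+C(\kappa/\delta)|\Omega|,\]
and the last term can be absorbed.
\end{proof}

\section{Rectifiability of sets of finite length}\label{s:length}

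A general set may meet almost every hyperplane several times. We will work at a place where this multiplicity is smallest.

Let $E\subset X$ be a bounded Borel set with $\HH^1(E)<\infty$, and let $x^*\in X^*$. Let $y_1^*,y_2^*,\dots$ be functionals of norm at most one with $\sup_i|y_i^*(q-q')|=\|q-q'\|$ for $q,q'\in E$.

\begin{proposition}\label{p:length}
Let $I$ be an open interval, $\eta>0$ and $N\ge1$. Suppose that for every $n$ and almost every $(a,u)\in\R^n\times I$ with $\sum|a_i|<\eta$,
\begin{equation}\label{e:mult}
\text{the set }\Big\{x^*=u+\sum_{i\le n}a_iy_i^*\Big\}\text{ contains at least $N$ points of $E$.}
\end{equation}
Let $A\subset I$ be compact and let $\ph_1,\dots,\ph_N\colon A\to E$ be continuous. Suppose that for $t\in A$ the points $\ph_j(t)$ are distinct and make up $E\cap\{x^*=t\}$. Then almost all of $A$ is covered by countably many sets on which $\ph_1$ is Lipschitz.
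\end{proposition}

\begin{proof}
The hypotheses pass to compact subsets of $A$. So we may assume that $|A|>0$, we may shrink $A$, and it is enough to find one set of positive measure on which $\ph_1$ is Lipschitz.

\smallskip
\emph{Step 1: we may assume that each $y_i^*\circ\ph_j$ is Lipschitz.} Fix $n$ and let $\pi=(x^*,y_1^*,\dots,y_n^*)$. Each set $\pi\ph_j(A)\subset\R^{n+1}$ has finite length. It is thus the union of a purely unrectifiable set, a null set, and subsets of countably many $C^1$ curves. The points at which the first coordinate of such a curve has derivative zero have their first coordinates in a null set. Hence almost all of $A$ is a countable union of compact sets $A'$ on which, for each $j$, either $\pi\ph_j$ is Lipschitz or its image is purely unrectifiable.

Suppose that $|A'|>0$ and that the second alternative occurs for some $j$. By the Besicovitch-Federer theorem, almost every hyperplane in \eqref{e:mult} misses $\ph_j(A')$ for each such $j$. If $a$ is small, it meets each of the other sets $\ph_j(A')$ at most once. So for almost every small $a$ and almost every $u\in I$, it meets $G'=E\setminus\bigcup_j\ph_j(A')$. For a closed interval $J\subset I$ and $x_a^*=x^*-\sum a_iy_i^*$, this gives $|J|\le\|x_a^*\|\HH^1(G'\cap\{x_a^*\in J\})$. Letting $a\to0$,
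\[|J|\le\|x^*\|\,\HH^1(G'\cap\{x^*\in J\}).\]
The same inequality then holds for all Borel sets in $I$. This is impossible, since $G'\cap\{x^*\in A'\}$ is empty.

So for each $n$ we can remove from $A$ a relatively open set of measure less than $2^{-n-1}|A|$, outside which all the maps $\pi\ph_j$ are Lipschitz. We remove all these sets.

\smallskip
\emph{Step 2: choice of an interval.} Let $t_*$ be a density point of $A$ and put $o_j=\ph_j(t_*)$. Choose $n_0$ and $\Lambda\ge1$ such that
\[\Lambda\max_{i\le n_0}|y_i^*(o_j-o_{j'})|\ge4\qquad(j\ne j').\]
Let $D\ge5+\Lambda\diam E$ be an integer. With $\delta$ and $C_0$ as in Proposition \ref{p:graph}, put $\theta=\delta/4N$, and choose $0<\eps\le\delta^2$ with $4(8D+1)C_0\eps\le\theta$. Shrink $A$ around $t_*$ so that $\Lambda\|\ph_j(t)-o_j\|\le\eps$ for all $t\in A$ and all $j$. Then put
\[G=E\setminus\bigcup_j\ph_j(A),\qquad\nu(S)=\HH^1(G\cap\{x^*\in S\})+|S\setminus A|.\]
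For an open interval $J$ and $x\in J$, write
\[r_x=\dist(x,\partial J)/4D,\qquad J_x=[x-Dr_x,x+Dr_x]\subset J.\]

As $\nu(A)=0$, the measure $\nu$ has density zero at almost every point of $A$, and by Egorov's theorem this holds uniformly on a subset of positive measure. We take the endpoints of $J$ in that subset, close to one of its density points $t$ with $\HH^1(E\cap\{x^*=t\})=0$. Each $J_x$ lies within $8Dr_x$ of an endpoint. So for any $\eps_1>0$ we obtain arbitrarily short intervals $J$ with
\begin{equation}\label{e:small}
\HH^1(E\cap\{x^*\in J\})\le\eps_1,\qquad\nu(J_x)\le\eps_1r_x\quad(x\in J).
\end{equation}
We will take $\eps_1\le\theta/2$ and $|J|$ small, in terms of the objects fixed so far. They will not depend on the integer $n$ below.

\smallskip
\emph{Step 3: induction on the norm.} Fix $n\ge n_0$, and put $y=(y_1^*,\dots,y_n^*)$ and $f_j=y\circ\ph_j$. For $0<s\le1$ consider on $\R^n$ the norm
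\[|v|_s=\Lambda\max\Big(\max_{i\le n_0}|v_i|,\ s\max_{i\le n}|v_i|\Big).\]
Call $s$ \emph{good} if for every $x\in J$ and every $j$ there is a Borel set $B_j\subset A\cap J_x$ with
\begin{equation}\label{e:good}
|J_x\setminus B_j|\le\theta r_x,\qquad|f_j(t)-f_j(t')|_s\le\frac{|t-t'|}{2r_x}\quad(t,t'\in B_j).
\end{equation}
By Step 1 and \eqref{e:small}, all small $s$ are good, with $B_j=A\cap J_x$. Here the first $n_0$ coordinates are controlled because $J$ is short, and the others because $s$ is small. We claim that if $s\le1/2$ is good, then so is $2s$.

Let $Y=(\R^n,|\cdot|_{2s})$. Fix $x\in J$ and an index $i\le N$, write $r=r_x$, and take the sets $B_j$ from \eqref{e:good}. As a map into $Y$, $f_j$ is $(1/r)$-Lipschitz on $B_j$. Define
\[\Phi\colon X\to\R\times Y,\qquad\Phi(q)=\Big(\frac{x^*(q)-x}r,\ y(q-o_i)\Big).\]
Consider $g\in\Aff$ with $\Lip g<1$ and $|g(0)|<4$. Since $J$ is short, $\Phi^{-1}(H_g)$ is one of the sets in \eqref{e:mult}, with parameters that depend on $g$ by an affine isomorphism. So for almost every such $g$ it contains at least $N$ points of $E$. By the choice of $D$, these points satisfy $x^*\in J_x$. For each $j\ne i$, at most one of them lies in $\ph_j(B_j)$, because $\Lip g<1$. Consequently $H_g$ meets the image $Z$ under $\Phi$ of
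\[\ph_i(A\cap[x-5r,x+5r])\ \cup\ (G\cap\{x^*\in J_x\})\ \cup\ \bigcup_{j\ne i}\ph_j(A\cap J_x\setminus B_j).\]

Put $\ph(t)=f_i(x+rt)-y(o_i)$ if $x+rt\in A$, and $\ph(t)=0$ otherwise. Then $|\ph|\le\eps$. For Borel sets $S\subset A$ and $S'\subset G$ we have
\[\SS(\Phi\ph_j(S))\le\frac{|S|}r+\int_S|f_j'|\,dt,\qquad\SS(\Phi(S'))\le2\Big(\frac{\|x^*\|}r+\Lambda\Big)\HH^1(S').\]
By the area formula, $\int_S|f_j'|\,dt\le\Lambda\HH^1(\ph_j(S))$. Hence $Z$ is dominated by $\lambda+\gamma$, where $\lambda$ is as in Section \ref{s:graphs} and $\gamma$ is the sum of three measures:
\begin{itemize}
\item the images of $|f_j'|\,dt$ on $A\cap J_x$, of total mass at most $\Lambda\eps_1$;
\item a multiple of the image of $\HH^1$ on $G\cap\{x^*\in J_x\}$, of mass at most $2(\|x^*\|+\Lambda r)\eps_1$;
\item the images of $dt/r$ on the sets $A\cap J_x\setminus B_j$, $j\ne i$, of total mass at most $N\theta=\delta/4$.
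\end{itemize}
The third measure is carried by $\{|v|>3\}$, by the choice of $\Lambda$. For small $\eps_1$ the first two have total mass at most $\eps$. So Proposition \ref{p:graph} applies. We conclude that, for every $x\in J$ and every $i$, the map $f_i$ into $Y$ is $1/(10r_x)$-Lipschitz on $A\cap[x-r_x/2,x+r_x/2]$ outside a set of measure at most $C_0\eps r_x$.

Now fix $x$ and apply this at $8D+1$ equally spaced points $x'\in J_x$, with spacing $r_x/4$. They satisfy $\frac34r_x\le r_{x'}\le\frac54r_x$. Remove all the exceptional sets from $A\cap J_x$. The complement in $J_x$ of what remains has measure at most $2(8D+1)C_0\eps r_x+\eps_1r_x\le\theta r_x$. Let $t,t'$ be two remaining points. If $|t-t'|\le r_x/4$, they lie in a common interval $[x'-r_{x'}/2,x'+r_{x'}/2]$, and the Lipschitz bound in \eqref{e:good} follows for $2s$. Otherwise it follows from $|f_i(t)-f_i(t')|_{2s}\le2\eps\le1/8$. This proves the claim.

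\smallskip
\emph{Step 4: the limit.} By Step 3, $s=1$ is good for every $n\ge n_0$. Fix $x\in J$. For each $n$, taking the closure of the set in \eqref{e:good}, we have a compact set in $A$ of measure at least $r_x$ on which $y_i^*\circ\ph_1$ is $1/(2r_x)$-Lipschitz for all $i\le n$. A subsequence of these sets converges in the Hausdorff metric. The limit has measure at least $r_x$, and by continuity all the functions $y_i^*\circ\ph_1$ are $1/(2r_x)$-Lipschitz on it. Then so is $\ph_1$.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $X$ is separable, there is a countable family of frames such that, for every projection $T$, the map $TL$ is invertible for some $L$ in the family. Put $r_j=2^{-j}$ and $R=2k+4$. We define sets $K^j=a_j+r_jK_{L_j}$ inductively, with $L_j$ in the family, and write $E_m=K^1\cup\dots\cup K^m$.

Choose $K^1$ arbitrarily. For $j\ge2$ choose a point $z_j\in E_{j-1}$ and a frame $L_j$. By a diagonal enumeration we arrange that, for every $i$, every $z$ in a fixed countable dense subset of $K^i$ and every $L$ in the family, the pair $(z,L)$ is chosen infinitely often. The compact set $E_{j-1}$ lies within $r_j$ of a finite dimensional subspace containing $z_j$. Let $w$ be a unit vector at distance $1$ from this subspace, and put $a_j=z_j+(k+3)r_jw$. Then, with closed balls,
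\begin{equation}\label{e:place}
\dist(K^j,E_{j-1})\ge r_j,\qquad K^j\subset B(z_j,Rr_j).
\end{equation}

Let $E$ be the closure of $\bigcup K^j$. Iterating \eqref{e:place}, we see that for every $m$ all the sets $K^j$, and hence also $E$, are contained in the closed set
\[E_m\cup\bigcup\{B(z_j,2Rr_j):j>m,\ z_j\in E_m\}.\]
So $E$ lies within $Rr_m$ of $E_m$ and is compact, and $\HH^1(E\setminus\bigcup K^j)=0$. By Proposition \ref{p:unrect}, $E$ is purely $1$-unrectifiable.

Let $\mu$ be the sum of the measures of Lemma \ref{l:regular}, transported to the sets $K^j$ and multiplied by $r_j^k$. By \eqref{e:place}, a ball of radius $r$ meets at most one $K^j$ with $r_j>2r$. The other sets have total mass at most $Cr^k$, so $\mu(B(x,r))\le Cr^k$. If $x\in E$ and $r\le1$, let $m$ be least with $Rr_m\le r/2$. Then $B(x,r)$ contains a ball of radius $r_m$ centred in $E_m$, so $\mu(B(x,r))\ge cr^k$. It follows that $\HH^k$ on $E$ is comparable to $\mu$, and $E$ is Ahlfors $k$-regular.

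Finally let $F$, $U$ and $p$ be as in the theorem. After composing $F$ with a linear isomorphism of $\R^k$, we may assume that $DF(p)L=\id$ for some $L$ in the family. Then $\|DF(x)L-\id\|\le1/2$ on an open ball in $U$ about $p$. This ball contains some $K^j$ with $L_j=L$. Proposition \ref{p:positive}, applied to $x\mapsto r_j^{-1}F(a_j+r_jx)$, gives $|F(K^j)|>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The set $E$ is separable, so it has a norming sequence $y_i^*$ as in Section \ref{s:length}. The projections of $E$, and the sets on which a multiplicity is at least a given number, are analytic and hence measurable. By Baire's theorem it suffices to show that, for each open cube $I\subset\R^k$, the set
\[\mathcal O=\{T:|I\setminus T(E)|>0\}\]
is open and dense.

Let $T\in\mathcal O$, and choose a compact $E'\subset E$ with $\HH^k(E\setminus E')$ very small compared with $|I\setminus T(E)|$. If $T'$ is close to $T$, then $T'(E')$ lies in a small neighbourhood of the compact set $T(E')$, and $|T'(E\setminus E')|\le C\|T'\|^k\HH^k(E\setminus E')$. So $T'\in\mathcal O$, and $\mathcal O$ is open.

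Suppose that a nonempty open set $\mathcal U$ misses $\mathcal O$. Let $N$ be the largest integer such that, for every $T\in\mathcal U$, almost every $t\in I$ has at least $N$ preimages in $E$. We have $N\ge1$, and $N$ is finite by Eilenberg's inequality. For some $T=(x_1^*,\dots,x_k^*)\in\mathcal U$, the points of $I$ with exactly $N$ preimages form a set of positive measure. By the Lusin-Novikov selection theorem and Lusin's theorem, it contains a compact set $A_0$ of positive measure over which these preimages are given by continuous maps $\ph_1,\dots,\ph_N$.

Fix $j\le k$, and slice $E$ by fixing the values of $x_l^*$ for all $l\ne j$. Almost every slice has finite length, by Eilenberg's inequality. If $\eta$ is small and $\sum|a_i|<\eta$, then replacing $x_j^*$ by $x_j^*-\sum a_iy_i^*$ keeps $T$ in $\mathcal U$. So by Fubini's theorem, almost every slice over $I$ satisfies \eqref{e:mult} with $x^*=x_j^*$. Proposition \ref{p:length} now shows that, on almost every line parallel to the coordinate vector $e_j$, almost all of $A_0$ is covered by countably many sets on which $\ph_1$ is Lipschitz.

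We finish with the usual passage from partial to total approximate derivatives; compare \cite[3.1.4 and 3.1.8]{federer}. Using the Lebesgue density theorem on lines, choose successively compact sets $A_0\supset A_1\supset\dots\supset A_k$ of positive measure, and numbers $M,r_0>0$, such that for $t\in A_j$, $1\le j\le k$, and $r<r_0$,
\[\big|\{h\in[-r,r]:t+he_j\in A_{j-1},\ \|\ph_1(t+he_j)-\ph_1(t)\|\le Mr\}\big|\ge\Big(1-\frac1{4k}\Big)2r.\]
Start at $t\in A_k$ and move along $e_k,\dots,e_1$ in turn. We find that at least three quarters of the cube $t+[-r,r]^k$ consists of points $u\in A_0$ with $\|\ph_1(u)-\ph_1(t)\|\le kMr$. If $t,t'\in A_k$ and $0<r=2k|t-t'|<r_0$, the cubes around $t$ and $t'$ share at least three quarters of their volume, so one point $u$ serves for both. Thus $\|\ph_1(t)-\ph_1(t')\|\le4k^2M|t-t'|$.

Hence $\ph_1(A_k)$ is a $k$-rectifiable subset of $E$. It has positive $\HH^k$-measure, since $T$ maps it onto $A_k$. This contradicts the pure unrectifiability of $E$, and so $\mathcal O$ is dense.
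\end{proof}

\end{document}
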